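\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\out}{\mathrm{out}}
\newcommand{\E}{\mathbb{E}}

\title{Randomization Does Not Rescue the Three-Candidate Election}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hotelling--Downs model with three potential candidates, who care about winning and are free to stay out, is known to have no equilibrium in pure strategies when entry is cheap but not free. This paper determines when it has one in mixed strategies. Let office be worth $1$ and let entry cost $c$. For every atomless, full-support distribution of voters, an equilibrium exists if and only if $c=0$ or $c\ge 3/7$. Between these values there are not even approximate equilibria. Equilibria on fine grids, and finitely additive equilibria, must keep a fixed amount of probability immediately beside the median. For any number of candidates, existence is restored by arbitrarily little aggregate uncertainty of a simple kind, or by having candidates maximize their margins.
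\end{abstract}

\noindent\emph{Keywords:} Spatial competition; Plurality rule; Entry; Equilibrium existence; Discontinuous games

\section{Introduction}

Voters are spread along a line, and each supports the nearest candidate. The candidate with the most votes takes office. With two candidates, both locate at the median voter. This prediction of \citet{hotelling} and \citet{downs} is the starting point of the theory of electoral competition.

The prediction does not survive a third candidate. \citet{osborne93} showed that when three potential candidates would rather stay out than lose, and would rather tie than stay out, there is no equilibrium in pure strategies. The usual remedy is to randomize, and it works when candidates maximize their vote shares. For candidates who want to \emph{win}, the payoffs are discontinuous in a way that the general existence theorems do not cover. To our knowledge, it has remained open whether this game has any Nash equilibrium at all.

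We settle the question for risk-neutral candidates. Normalize the value of office to $1$, break electoral ties by lot, and write $c$ for the cost of entry. Osborne's assumptions on preferences then say that $0<c<1/3$.

\medskip
\noindent\textbf{Theorem \ref{thm:threshold}.} The three-candidate game has a mixed-strategy equilibrium if and only if $c=0$ or $c\ge3/7$.
\medskip

The threshold is the same for every atomless, full-support distribution of voters. The theorem covers asymmetric equilibria and arbitrary Borel mixtures.

An equilibrium sometimes fails to exist only because a best reply is not attained, and then approximate equilibria take its place. That is not what happens here.

\medskip
\noindent\textbf{Theorem \ref{thm:gap}.} If $0<c<3/7$, there is no $\epsilon$-equilibrium for small $\epsilon$. Finitely additive equilibria put mass, bounded away from zero, on every punctured neighborhood of the median.
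\medskip

The second statement locates the difficulty. Candidates want to be off the median, but closer to it than any rival who is also off it. A countably additive strategy cannot do this. The difficulty disappears once a small advantage in position no longer decides the election.

\medskip
\noindent\textbf{Theorem \ref{thm:many}.} For any number $n\ge3$ of candidates and any entry cost, a symmetric equilibrium with atomless positions exists if candidates maximize their margins. One also exists if they maximize the probability of winning and aggregate uncertainty makes ties between distinct positions null events.
\medskip

Section \ref{sec:lit} reviews earlier work. Section \ref{sec:game} defines the game, states the first two theorems, and explains the inequality behind them. Section \ref{sec:examples} gives the equilibria that do exist. Section \ref{sec:many} treats many candidates, and Section \ref{sec:summary} says what remains open. Proofs not given in the text are in the appendix.

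\section{Antecedent Literature}\label{sec:lit}

Work on competition among three or more candidates has gone in three directions. It has studied pure strategies, it has changed the model, or it has studied mixed strategies under other objectives or other tie-breaking rules. \citet{osborne95} surveys the earlier contributions.

\subsection{Pure Strategies}

\citet{cox} derived necessary conditions for pure equilibrium with a fixed set of candidates. \citet{osborne93}, the closest antecedent of this paper, added the option of staying out. He showed that no pure equilibrium exists with three potential candidates, and that with more than three none exists for almost any distribution of voters. \citet{ronayne} proves nonexistence for all unimodal densities.

These arguments begin from the fact that every entrant in a pure equilibrium must tie for first place. That fact is unavailable when candidates randomize, since an entrant may then lose most of the time.

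\subsection{Changes to the Model}

Equilibria reappear when entry is sequential or its timing is chosen by the candidates \citep{palfrey,osborne93,osborne00}; see \citet{dagaev} for a recent development. They reappear when candidates are citizens with policy preferences \citep{os}, when extreme idealists are on the ballot \citep{ronayne}, and when voters perceive platforms with error \citep{rosenthal}. Theorem \ref{thm:threshold} shows that some such change is needed even if mixed strategies are allowed.

\subsection{Mixed Strategies}

When payoffs are vote shares, mixed equilibria exist \citep{dm,simon}, and their form has been studied by \citet{shaked} and \citet{op}. The arguments use the fact that a candidate who shares a position does at least as well, on average, by stepping slightly to one side. Conditions of this kind underlie the general theorem of \citet{reny}. They fail in our game: a candidate who shares the median with one rival wins half the time, and loses outright by stepping to either side.

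\citet{sz} obtain existence in discontinuous games by letting payoffs at the discontinuities be part of the solution. \citet{dj} obtain it in multicandidate elections by treating voters as players. Neither approach keeps the usual rule that candidates at one position share its voters equally. \citet{kps} leave the payoffs alone and prove existence in finitely additive strategies. We use their theorem only to know that the second part of Theorem \ref{thm:gap} is not vacuous.

On the negative side, \citet{sw} gave the classical example of a game with no approximate equilibrium. Theorem \ref{thm:gap} exhibits the same phenomenon in a standard model of elections.

Two ingredients of our proofs appear in \citet{tnuk}, who study the dynamics of candidates who imitate winners. One is the enumeration of three-candidate configurations in which the most central candidate wins. The other is the rule that gives the left and right voters of a shared position to different candidates.

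\section{The Entry Game and its Equilibria}\label{sec:game}

\subsection{The Game}

An \textbf{electorate} is a continuous, strictly increasing distribution function $F$ on $[0,1]$ with $F(0)=0$ and $F(1)=1$. Its median is denoted $m$.

\begin{definition}
In the \textbf{entry game}, each of three candidates chooses an action in $A=[0,1]\cup\{\out\}$. Each voter supports the nearest occupied position, and the entrants at a position share its voters equally. At a profile $z\in A^3$, let $w_i(z)=1/k$ if $i$ is one of $k$ entrants with the largest share, and let $w_i(z)=0$ otherwise. Candidate $i$'s payoff is
\[
u_i(z)=w_i(z)-c_i\,1\{z_i\ne\out\},
\]
where $c_i\ge0$ is $i$'s cost of entry.
\end{definition}

We treat countably and finitely additive strategies together.

\begin{definition}
A \textbf{finitely additive profile} is a finitely additive probability $\mu$ on the Borel subsets of $A^3$, with marginals $\mu_i$, such that $\mu(B_1\times B_2\times B_3)=\prod_i\mu_i(B_i)$ for all Borel sets $B_i$. It is a \textbf{finitely additive $\epsilon$-equilibrium} if
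\[
\int u_i(z)\,d\mu(z)\ \ge\ \int u_i(b,z_{-i})\,d\mu(z)-\epsilon
\qquad\text{for all $i$ and all $b\in A$.}
\]
If $\mu$ is also countably additive, it is an \textbf{$\epsilon$-equilibrium}. An \textbf{equilibrium} is a $0$-equilibrium.
\end{definition}

Without the qualifier ``finitely additive,'' these are the usual notions in mixed strategies.

\subsection{The Results}

\begin{theorem}\label{thm:threshold}
Let all three candidates have the same cost $c\ge 0$. For every electorate, the entry game has an equilibrium if and only if $c=0$ or $c\ge3/7$.
\end{theorem}

The ``if'' part is proved in Section \ref{sec:examples}. The ``only if'' part is contained in the next result, which allows unequal costs. For $\eta>0$, put
\[
N_\eta=\{x\in[0,1]:0<|x-m|<\eta\}.
\]

\begin{theorem}\label{thm:gap}
Let $c_1,c_2,c_3\in(0,3/7)$. There is a $\gamma>0$, depending only on the costs, such that for every electorate, every finitely additive $\epsilon$-equilibrium $\mu$, and every $\eta>0$,
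\begin{equation}\label{eq:gap}
3\epsilon+2\sum_{i=1}^3\mu_i(N_\eta)\ \ge\ \gamma .
\end{equation}
In particular, there is no $\epsilon$-equilibrium with $\epsilon<\gamma/3$.
\end{theorem}

The last sentence follows from \eqref{eq:gap} because $N_\eta\downarrow\emptyset$ as $\eta\downarrow0$, so that $\mu_i(N_\eta)\to0$ when $\mu_i$ is countably additive.

Theorem 1 of \citet{kps} states that every game with bounded payoffs has a finitely additive probability, defined on all sets of action profiles and multiplicative on rectangles, against which no pure deviation is profitable. Restricting it to the Borel sets gives a finitely additive equilibrium of the entry game. By \eqref{eq:gap}, each such equilibrium has total mass at least $\gamma/2$ on $N_\eta$ for \emph{every} $\eta>0$. The same feature is visible on finite grids.

\begin{corollary}\label{cor:grids}
Let the costs and $\gamma$ be as in Theorem \ref{thm:gap}. Let $X_k$ be finite subsets of $[0,1]$ that contain $m$ and whose mesh tends to $0$. Let $\mu^k$ be an equilibrium of the entry game with positions restricted to $X_k$. For every $\eta>0$ and all large $k$, we have $\sum_i\mu_i^k(N_\eta)\ge\gamma/2$.
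\end{corollary}

\subsection{Three Deviations}

Partition $A$ into the four \textbf{classes}
\[
O=\{\out\},\qquad L=[0,m),\qquad M=\{m\},\qquad R=(m,1].
\]
We use only three ways of entering: just left of the median, at the median, and just right of it. Table \ref{tab:d} defines lower bounds $d_L,d_M,d_R$ for the resulting probabilities of winning. The bounds depend only on the classes of the two rivals.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Classes of the rivals & $d_L$ & $d_M$ & $d_R$\\
\midrule
$OO,\ OL,\ OR,\ LL,\ RR$ & $1$ & $1$ & $1$\\
$OM$ & $0$ & $1/2$ & $0$\\
$MM$ & $1$ & $1/3$ & $1$\\
$ML$ & $0$ & $0$ & $1$\\
$MR$ & $1$ & $0$ & $0$\\
$LR$ & $0$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\caption{Guaranteed probabilities of winning.}\label{tab:d}
\end{table}

\begin{lemma}\label{lem:dev}
Let $0<\eta<\min\{m,1-m\}$. There is an $h_0\in(0,\eta)$ with the following property. If $0<h\le h_0$ and neither rival is in $N_\eta$, then a candidate at $m-h$, $m$, or $m+h$ wins with probability at least $d_L$, $d_M$, or $d_R$, respectively.
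\end{lemma}

\subsection{Adding Up the Deviations}

The idea is to let each entrant, one at a time, move toward the median without changing class. The probabilities of winning after these separate moves add up to at least $1$, and sometimes to more. There is only one office, so not everyone can already be doing that well.

For a vector of classes $t=(t_1,t_2,t_3)$, let
\[
Z(t)=\sum_{i:\,t_i\ne O}d_{t_i}(t_{-i}).
\]
Table \ref{tab:Z}, which is read off from Table \ref{tab:d}, lists all cases with at least one entrant, up to permutation and left--right reflection.

\begin{table}[ht]
\centering
\begin{tabular}{ll@{\qquad}ll}
\toprule
Entrants & $Z$ & Entrants & $Z$\\
\midrule
one entrant & $1$ & $MMM$ & $\frac13+\frac13+\frac13=1$\\[2pt]
$MM$ & $\frac12+\frac12=1$ & $MML$ & $0+0+1=1$\\[2pt]
$ML$ & $1+0=1$ & $MLL$ & $1+0+0=1$\\[2pt]
$LL$ & $1+1=2$ & $LLR$ & $0+0+1=1$\\[2pt]
$LR$ & $1+1=2$ & $MLR$ & $0+1+1=2$\\[2pt]
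 & & $LLL$ & $1+1+1=3$\\
\bottomrule
\end{tabular}
\caption{The values of $Z$.}\label{tab:Z}
\end{table}

Let $p=(p_1,p_2,p_3)$ be three probability distributions on the classes. Write $o_i,l_i,a_i,r_i$ for the probabilities that $p_i$ gives to $O,L,M,R$. With the $t_i$ drawn independently from the $p_i$, define
\begin{gather*}
D_i^K=\E\,d_K(t_{-i})\quad(K=L,M,R),\qquad
V_i=\max\{c_i,D_i^L,D_i^M,D_i^R\},\\
\Psi(p)=\sum_{i=1}^3\,(V_i-c_io_i)-(1-o_1o_2o_3).
\end{gather*}
The function $\Psi$ is continuous on a product of three simplices, and it does not involve $F$.

\begin{lemma}\label{lem:upper}
Let $\mu$ be a finitely additive $\epsilon$-equilibrium, and let $p_i$ be the distribution of classes under $\mu_i$. For every $\eta>0$,
\[
\Psi(p)\le3\epsilon+2\sum_i\mu_i(N_\eta).
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
$\Psi(p)\ge0$ for all $p$. If all costs are positive and $\Psi(p)=0$, then at most one candidate has $l_i+r_i>0$. If all costs are in $(0,3/7)$, then $\Psi(p)>0$ for all $p$.
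\end{lemma}

Theorem \ref{thm:gap} follows from these two lemmas with $\gamma=\min_p\Psi(p)$, which is positive by compactness. They also show that, whatever the positive costs, in any equilibrium at least two of the three candidates never enter away from the median.

\section{The Equilibria That Exist}\label{sec:examples}

The three examples below prove the ``if'' part of Theorem \ref{thm:threshold}.

\begin{example}[Free entry]\label{ex:free}
Let $c=0$. Choose $x<m<y$ with $(x+y)/2=m$ and $F(y)-F(x)<1/3$. Candidate $1$ enters at $x$, and candidates $2$ and $3$ enter at $y$.
\end{example}

Candidate $1$ wins for sure. Either of the others, on deviating, faces one rival at $x$ and one at $y$. A position strictly between them gets less than a third of the vote. Any other position gets less than half, and leaves half to the rival on the far side. So no deviation wins with positive probability.

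\begin{example}[Expensive entry]
If $1/2\le c\le1$, candidate $1$ enters at $m$ and the others stay out. If $c>1$, everyone stays out.
\end{example}

A second entrant wins with probability at most $1/2$ against a rival at the median, so these are equilibria.

\begin{example}[The intermediate range]
Let $3/7\le c<1/2$. Choose $y>m$ with $F((m+y)/2)<2/3$.
\begin{itemize}
\item Candidate $1$ enters at $m$.
\item Candidate $2$ enters at $m$ with probability $c$, and otherwise stays out.
\item Candidate $3$ enters at $y$ with probability $1-2c$, and otherwise stays out.
\end{itemize}
\end{example}

By the choice of $y$, candidate $3$ wins when all three enter. We also use the fact that a candidate away from the median loses to a single rival at the median.

Candidate $3$ wins with probability $c$ at $y$, and with probability at most $c$ at any other position except $m$. At $m$ the probability is $(1-c)/2+c/3$, which is at most $c$ exactly when $c\ge3/7$. So entering at $y$ and staying out are both best replies.

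Candidate $2$, at $m$, wins half the time when $3$ stays out, hence with probability $c$. Elsewhere, $2$ can win only when $3$ enters, which has probability $1-2c\le c$. So entering at $m$ and staying out are both best replies.

Candidate $1$, at $m$, wins with probability $1-c+c^2$, which exceeds $c$. Elsewhere, $1$ loses whenever $2$ enters and $3$ does not, and so wins with probability at most $1-2c^2$. This is at most $1-c+c^2$ because $c\ge1/3$.

\section{Many Candidates}\label{sec:many}

We now allow $n\ge3$ potential candidates with a common entry cost $c$, a random electorate, and general objectives. After the candidates move, a state $\omega$ is drawn. Voters are then distributed according to a continuous distribution function $F_\omega$ on $[0,1]$, measurable in $\omega$, with $F_\omega(0)=0$ and $F_\omega(1)=1$. A known electorate is the case of a single state.

If $k$ candidates enter and their vote shares are $v=(v_1,\dots,v_k)$, entrant $j$ receives $U_j(v)-c$, where $U$ is bounded and Borel. Staying out pays $0$. For $x_1\le\dots\le x_k$, define the \textbf{ordered shares} $v(x,\omega)$ by
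\[
v_j(x,\omega)=F_\omega(b_j)-F_\omega(b_{j-1}),\qquad
b_0=0,\quad b_k=1,\quad b_j=\tfrac12(x_j+x_{j+1})\ \ (0<j<k).
\]
When the positions are distinct, these are the actual vote shares.

\begin{definition}
The objective $U$ is \textbf{regular} if the following hold.
\begin{enumerate}
\item[(a)] Permuting the shares permutes the $U_j$ in the same way.
\item[(b)] If $v_i\ge v_j$, then $U_i(v)\ge U_j(v)$.
\item[(c)] $U_1(v)+U_2(v)>2U_3(v)$ whenever $k=n$ and $v=(s,1-s,0,\dots,0)$.
\item[(d)] For each $k$ and each $x_1\le\dots\le x_k$, the function $U$ is continuous at $v(x,\omega)$ for almost every $\omega$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:many}
For every $n\ge3$, every entry cost, and every regular objective, there is a symmetric equilibrium in which no position has positive probability.
\end{theorem}

The proof takes a limit of equilibria on finite grids, with candidates at a shared position placed in random order. An atom in the limit would make it strictly profitable to step to one side of it. This step adapts the usual argument for location games \citep{dm,simon}. Two applications follow.

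\begin{example}[Margins]
Let $U_j(v)=v_j-\max_{i\ne j}v_i$, and let a lone entrant receive $1$. This objective is continuous and satisfies (a) and (b). In (c), $U_1+U_2=0>2U_3$. So candidates who maximize their margins have an equilibrium for every atomless electorate, known or not.
\end{example}

\begin{example}[Winning under aggregate uncertainty]
Let $U_j$ be the probability of winning, as in Section \ref{sec:game}. Conditions (a)--(c) hold. Condition (d) holds if any two nondegenerate intervals with disjoint interiors have equal $F_\omega$-mass with probability zero, since the largest ordered share is then almost surely unique.

For instance, fix an electorate $F$, let $dF_\omega(x)$ be proportional to $e^{\omega x}\,dF(x)$, and let $\omega$ be uniform on $[-\sigma,\sigma]$. The ratio of the masses of two such intervals is strictly monotone in $\omega$. So an equilibrium exists for every $\sigma>0$. By Theorem \ref{thm:gap}, when $\sigma=0$, $n=3$ and $0<c<3/7$, not even approximate equilibria exist.
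\end{example}

\section{Summary and Future Directions}\label{sec:summary}

With three candidates and a known electorate, existence now has a complete answer: it fails exactly when the entry cost lies strictly between $0$ and $3/7$ of the value of office. With regular objectives it holds for any number of candidates. Two matters deserve further study.

\subsection{Four or More Candidates}

We have not settled existence for four or more candidates who maximize the probability of winning and know the electorate. Our inequality $Z\ge1$ fails with four entrants: if two are on each side of the median, it can happen that none of them wins by moving toward it. Extending Theorem \ref{thm:threshold} requires weighing such configurations against those in which $Z>1$.

\subsection{Correlation}

Independence is essential to Theorem \ref{thm:gap}. Take $x$ and $y$ from Example \ref{ex:free}. Let a mediator choose uniformly among the six profiles in which one candidate is at one of these points and two are at the other. Given a recommendation, a candidate is alone, and wins, with probability $1/3$. Otherwise the rivals are at $x$ and $y$, and no position wins. So for $c\le1/3$ this is a correlated equilibrium. It would be interesting to know how little correlation suffices.

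\appendix
\section{Proofs Omitted from the Text}

\noindent\textbf{Proof of Lemma \ref{lem:dev}.}
Only the nonzero entries of Table \ref{tab:d} need an argument.

Consider first a candidate at $m$. If no rival enters, or all entering rivals are strictly on one side, the candidate gets more than half of the vote. Against $OM$ and $MM$ all entrants tie, which gives $1/2$ and $1/3$.

Now consider a candidate at $m+h$, with $0<h<\eta$. A lone entrant wins. If all entering rivals are in $R$, they are at or beyond $m+\eta$, so the candidate gets every voter up to $m+h$. If all are in $L$, they are at or below $m-\eta$, so the midpoint between the candidate and the nearest rival is below $m$. In either case the candidate gets more than half of the vote.

Against $MM$ or $ML$, the candidate's share is $1-F(m+h/2)$, which tends to $1/2$ as $h\downarrow0$. Against $MM$, each rival's share tends to $1/4$. Against $ML$, with the left rival at $x\in[0,m-\eta]$, the two rivals' shares are
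\begin{gather*}
F\bigl(\tfrac{x+m}2\bigr)\le F\bigl(m-\tfrac\eta2\bigr)<\tfrac12,\\
F\bigl(m+\tfrac h2\bigr)-F\bigl(\tfrac{x+m}2\bigr)\le F\bigl(m+\tfrac h2\bigr)-F\bigl(\tfrac m2\bigr).
\end{gather*}
The last bound tends to $\frac12-F(\frac m2)<\frac12$. So the candidate wins for all small $h$, uniformly in $x$. The position $m-h$ is symmetric. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:upper}.}
Since $N_\eta$ increases with $\eta$, we may assume that $\eta<\min\{m,1-m\}$. Put $\kappa_i=\mu_i(N_\eta)$, and let $j,k$ be the rivals of $i$.

For $K\in\{L,M,R\}$, let $b$ be the corresponding position in Lemma \ref{lem:dev}, and let $t_j,t_k$ be the classes of $z_j,z_k$. For every $z$,
\[
w_i(b,z_{-i})\ \ge\ d_K(t_j,t_k)-1\{z_j\in N_\eta\}-1\{z_k\in N_\eta\}.
\]
The right side is a finite linear combination of indicators of rectangles, and its integral is $D_i^K-\kappa_j-\kappa_k$. So deviating to $b$ pays at least $D_i^K-c_i-\kappa_j-\kappa_k$. Staying out pays $0$. Therefore
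\[
\int w_i\,d\mu-c_i(1-o_i)\ \ge\ V_i-c_i-\kappa_j-\kappa_k-\epsilon,
\]
that is,
\[
V_i-c_io_i\le\int w_i\,d\mu+\kappa_j+\kappa_k+\epsilon.
\]
Sum over $i$. Since $\sum_iw_i$ is the indicator of the event that someone enters, $\sum_i\int w_i\,d\mu=1-o_1o_2o_3$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:lower}.}
By independence, $\E Z=\sum_i\sum_{K}p_i(K)D_i^K$, where $K$ ranges over $L,M,R$. Hence
\[
\Psi(p)=\sum_io_i(V_i-c_i)+\sum_i\sum_{K}p_i(K)\,(V_i-D_i^K)
+\E\bigl[Z(t)-1\{t\ne OOO\}\bigr].
\]
Each term is nonnegative, the last by Table \ref{tab:Z}. So $\Psi(p)\ge0$.

Suppose that all costs are positive and $\Psi(p)=0$. Then:
\begin{enumerate}
\item[(i)] if $o_i>0$, then $V_i=c_i$;
\item[(ii)] if $p_i(K)>0$ for some $K\in\{L,M,R\}$, then $V_i=D_i^K$;
\item[(iii)] the following events have probability zero: exactly two candidates enter and neither is at the median; the classes are $M,L,R$ in some order; the classes are $LLL$; the classes are $RRR$.
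\end{enumerate}
Put $s_i=l_i+r_i$ and $S=\{i:s_i>0\}$. We consider the four possible sizes of $S$. The system is invariant under relabeling the candidates with their costs, and under exchanging left and right.

\smallskip
\noindent\emph{Case $|S|=3$.} By (iii), $o_i=0$ for all $i$, and $l_1l_2l_3=r_1r_2r_3=0$. No candidate has $l_i=r_i=0$, so we may relabel to get $r_1=0$ and $l_2=0$. Then $l_1>0$ and $r_2>0$. Exchanging left with right and $1$ with $2$ if necessary, we may assume $r_3>0$.

By (iii), $l_1a_2r_3=0$, so $a_2=0$ and $r_2=1$. The rivals of $3$ are therefore $LR$ or $MR$, and $D_3^R=0$. By (ii), $V_3=0$, which contradicts $V_3\ge c_3>0$.

\smallskip
\noindent\emph{Case $|S|=2$.} Say $S=\{2,3\}$ and $l_2>0$. By (iii), $o_1s_2s_3=0$, so $a_1=1$. By (iii) again, $a_1l_2r_3=0$, so $r_3=0$ and $l_3>0$. From Table \ref{tab:d},
\[
D_2^L=a_3,\qquad D_2^R=a_3+l_3.
\]
By (ii), $V_2=D_2^L<D_2^R$, a contradiction.

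\smallskip
This proves the second assertion. Now suppose in addition that every cost is below $3/7$. Against $OO$, $OM$ and $MM$, the mixture $\frac67d_M+\frac17d_R$ takes the values $1$, $\frac37$ and $\frac37$. So if neither rival of $i$ belongs to $S$, then $V_i\ge3/7>c_i$, and (i) gives
\begin{equation}\label{eq:enters}
o_i=0.
\end{equation}

\smallskip
\noindent\emph{Case $S=\emptyset$.} By \eqref{eq:enters}, $a_1=a_2=a_3=1$. By (ii), $V_1=D_1^M=1/3$. But $D_1^R=1$, a contradiction.

\smallskip
\noindent\emph{Case $|S|=1$.} Say $S=\{3\}$. By \eqref{eq:enters}, $o_3=0$. From Table \ref{tab:d},
\[
D_3^L=D_3^R=o_1o_2+a_1a_2,\qquad
D_3^M=o_1o_2+\tfrac12(a_1o_2+o_1a_2)+\tfrac13a_1a_2 .
\]
By (ii), $V_3=o_1o_2+a_1a_2$. So $V_3\ge D_3^M$ gives
\begin{equation}\label{eq:three}
3(a_1o_2+o_1a_2)\le4a_1a_2 .
\end{equation}
For candidate $1$,
\begin{align*}
D_1^M&=o_2\bigl(s_3+\tfrac12a_3\bigr)+\tfrac13a_2a_3,\\
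\tfrac12\bigl(D_1^L+D_1^R\bigr)&=o_2s_3+a_2\bigl(a_3+\tfrac12s_3\bigr).
\end{align*}

Suppose $a_1=0$. Then $o_1=1$, and \eqref{eq:three} forces $a_2=0$. So $V_1\ge D_1^M\ge1/2>c_1$, contrary to (i).

Hence $a_1>0$. Now \eqref{eq:three} gives $3o_2\le4a_2$, and in particular $a_2>0$. By (ii), $D_1^M=V_1\ge\frac12(D_1^L+D_1^R)$, which rearranges to
\[
3o_2a_3\ \ge\ 4a_2a_3+3a_2s_3 .
\]
The left side is at most $4a_2a_3$, while $a_2s_3>0$. This is a contradiction.

\smallskip
No case is possible, so $\Psi(p)>0$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:grids}.}
We may assume $\eta<\min\{m,1-m\}$. The proof of Lemma \ref{lem:upper} uses only four deviations: staying out, $m$, one point of $[m-h_0,m)$, and one point of $(m,m+h_0]$. For large $k$ all four are available in the restricted game. Hence $\gamma\le2\sum_i\mu_i^k(N_\eta)$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:many}.}
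Regard $A$ as a compact metric space in which $\out$ is isolated.

\smallskip
\noindent\emph{An auxiliary game.} Rank the entrants from left to right, ordering those at a common position uniformly at random. Give the $j$th entrant the $j$th ordered share. Let $\tilde u_i(z)$ be candidate $i$'s expected payoff under this rule. By (a), this game is symmetric. It has the original payoffs at every profile in which the entrants' positions are distinct.

The sum $G=\sum_i\tilde u_i$ does not depend on the random order. Sorting is continuous, and $v(x,\omega)$ is continuous in $x$. So by (d) and bounded convergence, $G$ is continuous on $A^n$. For the same reasons, $\tilde u_1$ is continuous at every profile in which candidate $1$ enters and no rival shares that position, because $1$'s rank is constant near such a profile.

For a Borel probability $\nu$ on $A$, let $\tilde u(y,\nu)$ be the payoff to $y\in A$ when the $n-1$ rivals independently use $\nu$. Put
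\[
\pi(\nu)=\int\tilde u(y,\nu)\,d\nu(y)=\frac1n\int G\,d\nu^{\otimes n}.
\]
Then $\pi$ is continuous under weak convergence.

\smallskip
\noindent\emph{A limit of finite equilibria.} Restrict positions to $\{0,1/k,\dots,1\}$. Every finite symmetric game has a symmetric mixed equilibrium \citep{nash}. Let $\nu_k$ be one for the restricted auxiliary game, and pass to a subsequence along which $\nu_k\to\nu$ weakly. Since staying out pays $0$, we have $\pi(\nu)\ge0=\tilde u(\out,\nu)$.

Let $y\in[0,1]$ with $\nu(\{y\})=0$, and choose grid points $y_k\to y$. The bounded function $\tilde u_1$ is continuous almost everywhere for $\delta_y\otimes\nu^{\otimes(n-1)}$. Hence
\begin{equation}\label{eq:nonatom}
\tilde u(y,\nu)=\lim_k\tilde u(y_k,\nu_k)\le\lim_k\pi(\nu_k)=\pi(\nu).
\end{equation}

\smallskip
\noindent\emph{The limit has no atoms.} Suppose that $\nu(\{x\})>0$ for some $x\in[0,1]$. Let $\tilde u^-$ and $\tilde u^+$ be the payoffs against $\nu$ to a candidate at $x$ who is always ranked first, respectively last, among those at $x$.

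If $x<1$, then (d) and bounded convergence give $\tilde u(y,\nu)\to\tilde u^+$ as $y\downarrow x$. Letting $y$ avoid the countably many atoms, \eqref{eq:nonatom} yields $\tilde u^+\le\pi(\nu)$. Likewise $\tilde u^-\le\pi(\nu)$ if $x>0$. If $x=0$, the first of two or more candidates at $x$ has share zero, so (b) gives $\tilde u^-\le\tilde u^+$. The case $x=1$ is symmetric. So in every case
\[
\max\{\tilde u^-,\tilde u^+\}\le\pi(\nu).
\]

Now fix the state and the rivals' actions. The vector of ordered shares does not depend on the candidate's rank among those at $x$, and every rank other than the first and the last has share zero. By (b), the average of $U_j$ over these ranks is at most the average of its values at the first and the last.

This inequality is strict when all $n-1$ rivals are at $x$. The ordered shares are then $(F_\omega(x),0,\dots,0,1-F_\omega(x))$, so (a) and (c) apply. That event has probability $\nu(\{x\})^{n-1}>0$. Therefore
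\[
\tilde u(x,\nu)<\tfrac12(\tilde u^-+\tilde u^+)\le\pi(\nu).
\]

We have shown that $\tilde u(y,\nu)\le\pi(\nu)$ for every $y\in A$, with strict inequality at every atom in $[0,1]$. Since $\pi(\nu)=\int\tilde u(y,\nu)\,d\nu(y)$, there can be no such atom.

\smallskip
\noindent\emph{Conclusion.} Whatever action a candidate takes against rivals who use $\nu$, the entrants' positions are almost surely distinct. So the candidate's payoff from $y$ in the original game is $\tilde u(y,\nu)\le\pi(\nu)$, and the payoff from $\nu$ is $\pi(\nu)$. Hence $\nu$ is a symmetric equilibrium of the original game. \qed

\end{document}
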